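\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\let\eps\varepsilon

\title{Completing sparse designs by exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points must be added to a partial design with $n$ points and $r$ blocks of size $k$ before it can be completed? Nenadov, Sudakov and Wagner proved that $7k^2\sqrt r$ points suffice when $r\le \eps n^2$. We give a shorter proof. Like theirs, it ends with Gustavsson's decomposition theorem, but the part which relied on the theorems of Tur\'an and of Hajnal and Szemer\'edi is replaced by an exchange of two points. The simpler argument also gives the best possible constant: for $n\ll r\ll n^2$ the answer in the worst case is $(1+o(1))(k-2)\sqrt{k(k-1)r}$.
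\end{abstract}

\maketitle

\section{Embedding problems}

\subsection{Sparse partial designs}

A \emph{partial $(n,k)$-design} is a family $\F$ of $k$-element subsets, or \emph{blocks}, of a set $X$ of $n$ \emph{points}, such that no two points lie together in more than one block. Its \emph{order} is $n$, and it is \emph{complete} if every two points lie in a block. The case $k=3$ is that of Steiner triple systems. The order $n$ of a complete design must be \emph{admissible}, meaning that $k-1$ divides $n-1$ and $\binom k2$ divides $\binom n2$. By a theorem of Wilson~\cite{wilson}, all large admissible orders occur.

An \emph{embedding} of $\F$ is a complete design on a superset of $X$ whose blocks include those of $\F$. For $k=3$, Bryant and Horsley~\cite{BH} confirmed Lindner's conjecture that there is an embedding of every admissible order at least $2n+1$, and Horsley~\cite{horsley} found smaller embeddings for systems with few triples. The main theorem of Nenadov, Sudakov and Wagner~\cite[Theorems 1.1 and 1.2]{NSW} bounds the number of new points for every block size.

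\begin{theorem}[\cite{NSW}]\label{thm:NSW}
Given $k\ge 3$, there are $\eps,n_0>0$ such that every partial $(n,k)$-design with $n\ge n_0$ and with $r$ blocks, $1\le r\le \eps n^2$, has an embedding of order at most $n+7k^2\sqrt r$.
\end{theorem}

\noindent
(The condition $r\ge1$ is implicit in~\cite{NSW}; it is needed when $n$ is not admissible.) The purpose of this note is to give a simpler proof of Theorem~\ref{thm:NSW}. With no extra work, the proof yields the following stronger statement.

\begin{theorem}\label{thm:main}
Given $k\ge3$, there are $C,n_0>0$ such that every partial $(n,k)$-design with $n\ge n_0$ and with $r$ blocks has an embedding of order $n+t$, whenever $n+t$ is admissible and
\begin{equation}\label{eq:t}
    t\ge (k-2)\sqrt{k(k-1)r}+Cr/n.
\end{equation}
\end{theorem}

\noindent
To deduce Theorem~\ref{thm:NSW}, take $\eps=C^{-2}$. Then $Cr/n\le\sqrt r$, so the right-hand side of~\eqref{eq:t} is at most $k^2\sqrt r$. Every order congruent to $1$ modulo $k(k-1)$ is admissible, so there is a suitable $t\le k^2\sqrt r+k(k-1)\le 2k^2\sqrt r$.

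The leading term of~\eqref{eq:t} is best possible for every $k$ when $n\ll r\ll n^2$, that is, when $r/n\to\infty$ and $r/n^2\to0$. For example, in this range a partial Steiner triple system with at most $r$ triples needs $(1+o(1))\sqrt{6r}$ new points in the worst case.

\subsection{Comparison with earlier proofs}

We keep the plan of~\cite{NSW}: first cover all pairs at the few points that lie in very many blocks, and then apply Gustavsson's theorem (Theorem~\ref{thm:gust} below) to the remaining pairs. That theorem is the only result we use without proof, and it plays the same role here as in~\cite{NSW}. It requires every point to lie in few blocks, so on its own it may call for $\Omega(n)$ new points even when $r\le n$. The bound $O(\sqrt r)$ comes from the first step, and this is the step we simplify.

Covering the pairs at a point amounts to splitting its uncovered neighborhood into cliques of size $k-1$. In~\cite{NSW} this is done in two stages. Exceptional vertices of the neighborhood are covered one at a time using Tur\'an's theorem, and what is left is shown to satisfy the hypothesis of the Hajnal--Szemer\'edi theorem~\cite{HS}. The closest later argument that we know, by De Vas Gunasekara and Horsley~\cite{DH}, uses the same two theorems. We use neither. Instead we start from a partition whose parts need not be cliques, and show that it can be improved by exchanging two points until they are.

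Improving an extremal arrangement by a transposition is a classical idea from graph packing, due to Catlin~\cite{catlin} and to Sauer and Spencer~\cite{SS}. Related moves appear, alongside the Hajnal--Szemer\'edi theorem, in a coloring lemma of~\cite{DH} and in the work of Freschi, Hyde and Treglown~\cite{FHT} on the deficiency problem for clique factors, where an old vertex is exchanged with a newly added one. Our observation is that such exchanges do the whole job, provided that the points of large degree start in different parts and are never moved.

\subsection{Organization of the paper}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed by the example showing that its leading term is sharp. Section~\ref{sec:conc} poses a question about the other term.

\section{Completing partial block designs}\label{sec:proof}

Two distinct points of a partial design are \emph{joined} if they lie in a common block, and a point is \emph{saturated} if it is joined to all other points. We begin by showing that any small set of points can be saturated.

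\begin{lemma}\label{lem:saturate}
Let $k\ge3$, let $\F$ be a partial $(n,k)$-design on $X$ with $r$ blocks, and put $d=\sqrt{k(k-1)r}$. Let $B\subseteq X$ have size $s$, and let $W$ be a set of
\[
    t\ge (k-2)d+2k^2s
\]
new points, where $k-1$ divides $n+t-1$. Then, by adding only blocks that meet $B$, we can extend $\F$ to a partial design on $X\cup W$ in which every point of $B$ is saturated.
\end{lemma}

\begin{proof}
Call a point \emph{heavy} if the original design $\F$ joins it to more than $d$ points. As $\F$ covers $d^2/2$ pairs, there are at most $d$ heavy points. None of them is in $W$.

We treat the points of $B$ in turn, saturating each by adding blocks that contain it. Let $b$ be the next point to be treated; `joined' now refers to the partial design built so far. An untreated point $v\in X\cup W$ shares at most one block with each treated point, so the added blocks join $v$ to fewer than $ks$ points. Since the blocks of $\F$ avoid $W$, it follows that
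\begin{enumerate}[(i)]
    \item $v$ is joined to fewer than $ks$ points of $W$, and
    \item if $v$ is not heavy, then it is joined to fewer than $d+ks$ points in all.
\end{enumerate}

Let $U$ be the set of points other than $b$ that are not joined to $b$. They are all untreated, as treated points are saturated. Each block through $b$ joins it to $k-1$ of the other $n+t-1$ points, so $k-1$ divides $|U|$. By~(i) we have $|U\cap W|\ge t-ks\ge(k-2)d$, which is enough to give every heavy point of $U$ its own $k-2$ points of $U\cap W$. Hence $U$ has a partition into parts of size $k-1$ with at most one heavy point in each part. Among all such partitions, choose one with the fewest joined pairs inside parts. We claim that there are no such pairs. This suffices, as we can then saturate $b$ by adding the block $P\cup\{b\}$ for every part $P$.

Suppose that some part $P$ contains joined points $x$ and $y$. One of them, say $x$, is not heavy. Discard every $w\in W$ such that
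\begin{enumerate}[(a)]
    \item $w$ is joined to a point of $P\cup\{b\}$, or
    \item $w$ lies in a part in which some point other than $w$ is joined to $x$.
\end{enumerate}
By~(i), rule~(a) discards fewer than $k^2s$ points. Rule~(b) discards at most $k-2$ points for each point joined to $x$. So by~(ii) the total number discarded is less than
\[
    k^2s+(k-2)(d+ks)\le t,
\]
and some $w\in W$ remains. By~(a) we have $w\in U$. Also $w\notin P$, because~(a) rules out $y$ and~(b) rules out the other points of $P$.

Now exchange $x$ and $w$. Neither is heavy, so each part still has at most one heavy point. By~(a) and~(b), neither is joined to any point of its new part, while $x$ and $y$ have been separated. The number of joined pairs inside parts has therefore dropped, a contradiction.
\end{proof}

The remaining pairs are covered by the following theorem. It is due to Gustavsson~\cite{gustavsson}; for a published proof see Barber, K\"uhn, Lo and Osthus~\cite{BKLO}.

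\begin{theorem}\label{thm:gust}
Given $k\ge3$, there are $\gamma\in(0,1)$ and $n_0>0$ with the following property. Let $G$ be a graph on $N\ge n_0$ vertices whose complement has maximum degree at most $\gamma N$. If $k-1$ divides every degree of $G$ and $\binom k2$ divides $e(G)$, then the edges of $G$ can be partitioned into copies of $K_k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $n_0$ from Theorem~\ref{thm:gust} and put $C=2k^4/\gamma^2$. Let $\F$ be the given partial design on $X$, and let $B$ be the set of points that $\F$ joins to more than $\gamma n$ others. Then $s:=|B|\le k^2r/(\gamma n)$, so~\eqref{eq:t} gives
\[
    t\ge (k-2)\sqrt{k(k-1)r}+2k^2s/\gamma.
\]
We may therefore add a set $W$ of $t$ new points and saturate $B$ using Lemma~\ref{lem:saturate}.

The pairs that are still uncovered avoid $B$, so they form a graph $G$ on $(X\cup W)\setminus B$, which has $N=n+t-s\ge n+ks/\gamma$ vertices. The edges of $G$ are those left after deleting edge-disjoint copies of $K_k$ from $K_{n+t}$. As $n+t$ is admissible, $G$ satisfies both divisibility conditions. A vertex of $G$ lies in at most $s$ added blocks, since each of these meets $B$, and so it is joined to at most $\gamma n+ks\le\gamma N$ points. Thus Theorem~\ref{thm:gust} partitions the edges of $G$ into copies of $K_k$, and these complete the design.
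\end{proof}

To see that the leading term is sharp, we use the construction from~\cite[Section 3]{NSW} with its parameter optimized. Suppose $n\ll r\ll n^2$, and let $u$ be the largest admissible order not exceeding $\sqrt{k(k-1)(r-n)}$. Then $u=(1+o(1))\sqrt{k(k-1)r}$, so $n_0\le u<n$ for large $n$. Applying Theorem~\ref{thm:gust} to $K_u$, place a complete design on a set $Y\subseteq X$ of size $u$. This uses at most $r-n$ blocks. Choose $v\in X\setminus Y$, and use fewer than $n$ further blocks through $v$, all avoiding $Y$, to join $v$ to all but at most $k-2$ of the other points of $X\setminus Y$.

In any embedding, a block through $v$ contains at most one point of $Y$, because the pairs in $Y$ are already covered. So exactly $u$ blocks through $v$ meet $Y$, and together they contain $(k-2)u$ points outside $Y\cup\{v\}$. None of these points was joined to $v$ originally, so at least
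\[
    (k-2)(u-1)=(1+o(1))(k-2)\sqrt{k(k-1)r}
\]
of them are new. As $Cr/n=o(\sqrt r)$, this matches~\eqref{eq:t}.

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} places no restriction on $r$, but once $r$ is of order $n^2$ the term $Cr/n$ is no longer negligible. For triple systems it may be unnecessary. At the dense end, where $r$ is close to $n^2/6$, the quantity $n+\sqrt{6r}$ is close to the bound $2n+1$ of Bryant and Horsley~\cite{BH}. This suggests that one formula might cover all densities.

\begin{question}
Does every partial Steiner triple system of order $n$ with $r$ triples have an embedding of order at most $n+\sqrt{6r}+O(1)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKLO}
B.~Barber, D.~K\"uhn, A.~Lo, and D.~Osthus.
\newblock Edge-decompositions of graphs with high minimum degree.
\newblock {\em Adv. Math.}, 288:337--385, 2016.

\bibitem{BH}
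D.~Bryant and D.~Horsley.
\newblock A proof of Lindner's conjecture on embeddings of partial Steiner triple systems.
\newblock {\em J. Combin. Des.}, 17:63--89, 2009.

\bibitem{catlin}
P.~A. Catlin.
\newblock Subgraphs of graphs, I.
\newblock {\em Discrete Math.}, 10:225--233, 1974.

\bibitem{DH}
A.~De~Vas~Gunasekara and D.~Horsley.
\newblock An Evans-style result for block designs.
\newblock {\em SIAM J. Discrete Math.}, 36, 2022. arXiv:2006.00898.

\bibitem{FHT}
A.~Freschi, J.~Hyde, and A.~Treglown.
\newblock On deficiency problems for graphs.
\newblock {\em Combin. Probab. Comput.}, 31:478--488, 2022.

\bibitem{gustavsson}
T.~Gustavsson.
\newblock {\em Decompositions of large graphs and digraphs with high minimum degree}.
\newblock PhD thesis, University of Stockholm, 1991.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi.
\newblock Proof of a conjecture of P.~Erd\H{o}s.
\newblock In {\em Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.

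\bibitem{horsley}
D.~Horsley.
\newblock Embedding partial Steiner triple systems with few triples.
\newblock {\em SIAM J. Discrete Math.}, 28, 2014. arXiv:1402.2739.

\bibitem{NSW}
R.~Nenadov, B.~Sudakov, and A.~Z. Wagner.
\newblock Completion and deficiency problems.
\newblock {\em J. Combin. Theory Ser. B}, 145:214--240, 2020. arXiv:1904.01394.

\bibitem{SS}
N.~Sauer and J.~Spencer.
\newblock Edge disjoint placement of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 25:295--302, 1978.

\bibitem{wilson}
R.~M. Wilson.
\newblock An existence theory for pairwise balanced designs, III: Proof of the existence conjectures.
\newblock {\em J. Combin. Theory Ser. A}, 18:71--79, 1975.

\end{thebibliography}

\end{document}
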